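\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Sharper cubic lower bounds for $3$-query LDCs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em $3$-query locally decodable code} (LDC) lets one recover any bit of a $k$-bit message from three probes into a corrupted $n$-bit codeword. The best lower bound on the length of such codes has been $n\ge\Omega(k^3/\log^3k)$, for linear and for arbitrary codes alike.

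We prove that $n\ge\Omega(k^3/(\log k\log\log k))$ for all binary linear $3$-query LDCs, and for the {\em strong} LDCs of Bhattacharyya, Chandran and Ghoshal. The proof is an entropy argument about a sum of random columns of the generator matrix, applied twice. The first application is too weak to give a contradiction, but it supplies the hypothesis for the second. By a separate and simpler argument, we also prove that $n\ge\Omega(k^3/\log^2k)$ for arbitrary binary $3$-query LDCs.
\end{abstract}

\section{Introduction}

A map $\cC:\{\pm1\}^k\to\{\pm1\}^n$ is a {\em $(q,\delta,\eps)$-locally decodable code (LDC)} if it has a randomized decoder with the following guarantee. Given an index $i$ and access to any word that differs from $\cC(x)$ in at most $\delta n$ places, the decoder reads at most $q$ bits and answers $x_i$ with probability at least $1/2+\eps$. The code is {\em linear} if each codeword bit is a product of message bits. The notion is due to Katz and Trevisan \cite{KT00}, and it is closely tied to private information retrieval and to probabilistically checkable proofs; see the survey \cite{Yek12}. We treat $\delta$ and $\eps$ as constants.

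With two queries the optimal length is $2^{\Theta(k)}$ \cite{GKST06,KdW04}. The next case is far from understood.

\begin{question}
How fast must the length of a binary $3$-query LDC grow with $k$?
\end{question}

Codes of length $\exp(k^{o(1)})$ come from the work of Yekhanin \cite{Yek08} and Efremenko \cite{Efr12}. Very recently, Ball, Podolskii and Prior \cite{BPP26} reduced the length to $\exp(\exp(O((\log\log k)^2)))$, and to $\exp(\exp(O((\log\log k)^3)))$ for linear codes.

The lower bounds are polynomial. The bound $\Omega(k^{3/2})$ of \cite{KT00} was raised to $\Omega(k^2/\log^2k)$ by Kerenidis and de Wolf \cite{KdW04}. Woodruff then obtained $\Omega(k^2/\log k)$ in general \cite{Woo07} and $\Omega(k^2)$ for linear codes \cite{Woo12}. Bhattacharyya, Chandran and Ghoshal \cite{BCG20} found a combinatorial proof of the bound $\Omega(k^2/\log k)$ for the following class of codes.

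\begin{definition}[\cite{BCG20}]\label{def:strong}
A map $\cC:\{\pm1\}^k\to\{\pm1\}^n$ is a {\em $(3,\delta)$-strong LDC} if there are $3$-uniform matchings $M_1,\dots,M_k$ on $[n]$, each of size at least $\delta n$, such that:
\begin{itemize}
\item[(i)] $\cC(x)_a\,\cC(x)_b\,\cC(x)_c=x_i$ for all messages $x$ and all $\{a,b,c\}\in M_i$;
\item[(ii)] triples from different matchings have at most one element in common.
\end{itemize}
\end{definition}

Alrabiah, Guruswami, Kothari and Manohar \cite{AGKM23} broke the quadratic barrier, using Kikuchi matrices to prove that every binary $3$-query LDC has $n\ge\Omega(k^3/\log^6k)$. This was improved to $\Omega(k^3/\log^3k)$ by Hsieh, Kothari, Mohanty, Munh\'a Correia and Sudakov \cite{HKMMS24} for linear codes, and by Janzer and Manohar \cite{JM25} for all codes (see also \cite{BHKL25}). To our knowledge these are the best bounds to date. Logarithmic losses were recently eliminated from the related hypergraph Moore bound \cite{BKNPW26,SH26}. That theorem finds a small set of triples covering every vertex an even number of times, but it does not control how many of them come from each $M_i$, which is what an LDC lower bound needs.

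Our main theorem gains a factor of $\log^2k/\log\log k$ for strong and for linear codes. It does not need condition (ii) of Definition~\ref{def:strong}.

\begin{theorem}\label{thm:main}
Let $\cC:\{\pm1\}^k\to\{\pm1\}^n$ be a $(3,\delta)$-strong LDC or a linear $(3,\delta,\eps)$-LDC. Then
\[
n\ \ge\ \Omega_{\delta,\eps}\!\left(\frac{k^3}{\log k\,\log\log k}\right).
\]
\end{theorem}

For arbitrary codes we gain a factor of $\log k$.

\begin{theorem}\label{thm:general}
Let $\cC:\{\pm1\}^k\to\{\pm1\}^n$ be any $(3,\delta,\eps)$-LDC. Then $n\ge\Omega_{\delta,\eps}(k^3/\log^2k)$.
\end{theorem}

\subsection{Proof Overview}

Under condition (i) of Definition~\ref{def:strong}, each coordinate $a$ can be given a {\em label} $v_a\in\F_2^k$ so that $v_a+v_b+v_c=e_i$ for every triple of $M_i$. For a linear code, the labels are the columns of the generator matrix. We view coordinates as vertices, and the triples of $M_i$ as edges of {\em color} $i$.

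Consider first two queries, with perfect matchings satisfying $v_a+v_b=e_i$. Each bit of the label of a random vertex is a fair coin given the other bits. A random vertex carries only $\log_2n$ bits, so $k\le\log_2n$. This is the hypercube argument of \cite{GKST06}.

With three queries we would like to ignore the third vertex $c$, and we do so by adding noise. Let $u$ be a sum of $\ell$ random labels, where $\ell$ is a small constant times $k/\log k$. Then $u$ has entropy much less than $k$, so most of its bits can be predicted from the later ones. Now discard the bits indexed by a constant fraction of the colors. With probability $\phi\approx k\ell/n$, some summand $v_a$ of $u$ comes from an edge $\{a,b,c\}$ of a discarded color. Exchanging it for $v_b$ adds $v_c$ to what remains of $u$. Thus the noise absorbs $v_c$ with probability $\phi$, and we say that $c$ is {\em free}. A version of the two-query argument shows that a further block of bits of $u+v_a$ holds $\Omega(\phi k)$ bits of information about a random vertex $a$. Hence $\phi k=O(\log n)$, which gives $n\ge\Omega(k^3/\log^2k)$.

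The main new point is that this conclusion is useful well before it is contradictory. Suppose that $\phi k$ is only a large constant times $\log\log k$, and discard that further block of bits as well. Before, the last summand of $u+v_a$ was hidden among about $\ell$ candidates. Now it is hidden among $L\ell$ candidates, where $L=e^{\Omega(\phi k)}$ is a large power of $\log k$. So the noise acts as if it had $L\ell$ summands, although its entropy has not grown. Vertices should then be free with probability about $L\phi$, and a second run of the argument should give a contradiction.

The danger is that the new candidates crowd into the neighborhoods of the same few vertices $c$, and so free nothing new. We exclude this using two properties.
\begin{itemize}
\item[(a)] Adding one label to the noise noticeably changes the predictions of only $O(\log n)$ of its bits, on average (Claim~\ref{cl:sensitive}).
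\item[(b)] If several candidates are neighbors of $c$, and they avoid some unlikely events, then the colors joining them to $c$ lie essentially among such changed bits (Claim~\ref{cl:crowd}).
\end{itemize}
Crowding therefore costs only a fixed power of $\log n$, and $L$ pays for it.

Several ingredients have precedents. The exchange at $c$ is the cherry of \cite{BCG20}, and our first run is an entropic counterpart of the Kikuchi graph arguments of \cite{AGKM23,HKMMS24}. Projecting labels so as to merge vertices appears in \cite{Woo12}. Sums of columns, viewed as walks on a coset graph, were used to study codes with locality by Iceland and Samorodnitsky \cite{IS20}.

The proof of Theorem~\ref{thm:general} follows \cite{AGKM23} closely, with the level of the Kikuchi matrix set to $\sqrt{n/k}$. Its one new step is Claim~\ref{cl:pivot}, which reduces the effective number of triples through a pair of vertices from $O(\log n)$ to $O(1)$.

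We do not improve the exponent $3$. Our noise needs $\ell\gtrsim n/k^2$ summands and we bound its entropy by $\ell\log n$, so $k^3/\log k$ is the most we can expect from this approach. We do not know how to remove the factor $\log\log k$, or how to extend Theorem~\ref{thm:main} to all nonlinear codes.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and $k$ is assumed to be large in terms of $\delta$ and $\eps$. The unit vectors of $\F_2^k$ are $e_1,\dots,e_k$, and $u_{>i}$ denotes $(u_{i+1},\dots,u_k)$. We use the standard normal form of an LDC, which goes back to \cite{KT00}. See \cite[Lemma 6.2]{Yek12} and \cite[Section 2]{AGKM23}, and \cite[Section 2.3]{HKMMS24} for the linear case.

\begin{fact}\label{fact:normal}
Let $\cC:\{\pm1\}^k\to\{\pm1\}^n$ be a $(3,\delta,\eps)$-LDC. There are $\delta',\eps'>0$ depending only on $\delta$ and $\eps$, a map $\cC':\{\pm1\}^k\to\{\pm1\}^{n'}$ with $n'=O(n)$, and $3$-uniform matchings $M_1,\dots,M_k$ on $[n']$ of size at least $\delta'n'$, such that for uniformly random $x$,
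\[
\E\big[x_i\,\cC'(x)_a\,\cC'(x)_b\,\cC'(x)_c\big]\ge\eps'\qquad\text{for all }\{a,b,c\}\in M_i.
\]
If $\cC$ is linear, one may take $\eps'=1$.
\end{fact}

A {\em labeled hypergraph} is a $3$-uniform hypergraph whose edges have colors in $[k]$ and whose vertices have labels $v_a\in\F_2^k$, such that each color class is a matching and
\[
v_a+v_b+v_c=e_i\qquad\text{for every edge $\{a,b,c\}$ of color $i$.}
\]
Labels need not be distinct. The hypergraph is {\em linear} if no two edges share two vertices.

A code satisfying Definition~\ref{def:strong}(i) gives a labeled hypergraph with at least $\delta nk$ edges. Indeed, let $x^{(j)}$ be the message whose only $-1$ is in position $j$, and let the $j$th bit of $v_a$ be $1$ exactly when $\cC(x^{(j)})_a=-1$. By Fact~\ref{fact:normal}, a linear LDC gives such a hypergraph as well, with other constants. Our first claim lets us assume linearity of the hypergraph.

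\begin{claim}\label{cl:linear}
A labeled hypergraph with $n\le k^3$ vertices and at least $\delta nk$ edges has a nonempty linear subhypergraph of minimum degree at least $\delta k/200$.
\end{claim}

\begin{proof}
As long as some pair of vertices lies in $32$ unused edges, set these $32$ edges aside as a {\em bundle}. Suppose that the number $h$ of bundled edges is at least $\delta nk/2$. Form a bipartite graph on the bundles and the vertices, in which each edge $\{a,b,c\}$ of a bundle with common pair $\{a,b\}$ joins that bundle to $c$. Label the bundle by $v_a+v_b$. Crossing an edge of color $i$ then changes the label by $e_i$, and the edges at any node have distinct colors.

Repeatedly delete bundles of degree less than $8$ and vertices of degree less than $\delta k/4$. At most $h/4+\delta nk/4<h$ edges are lost, so a nonempty graph remains. Starting at one of its vertices, take eight steps without repeating a color. At a bundle some choice is always available, and we make it by a fixed rule. At a vertex there are at least $\delta k/4-6$ choices. This gives at least $(\delta k/4-6)^4$ walks, each specified by four of its colors. The last vertex determines the set of all eight colors, so $n\ge(\delta k/4-6)^4/8^4>k^3$, a contradiction.

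Hence at least $\delta nk/2$ edges are unused. Each shares a pair with at most $90$ other unused edges, so we can greedily select a linear subhypergraph with at least $\delta nk/182$ edges. Repeatedly deleting vertices of degree less than $\delta k/200$ cannot remove all of them.
\end{proof}

\paragraph*{Determined and Sensitive Colors.}
For the rest of this section, fix a linear labeled hypergraph on $n$ vertices, a number $\beta\in(0,1)$, and a distribution $\mu$ on $\F_2^k$ supported on at most $e^{\beta k/8}$ points. Let $\mu^+$ be the distribution of $u+v_a$, where $u\sim\mu$ and the vertex $a$ is uniform and independent of $u$. Unless stated otherwise, probabilities and expectations are over $u\sim\mu$.

For $u$ in the support of $\mu$ and $z$ in the support of $\mu^+$, put
\[
q_i(u)=\Pr_{w\sim\mu}[w_i=u_i\mid w_{>i}=u_{>i}],\qquad
q_i^+(z)=\Pr_{w\sim\mu^+}[w_i=z_i\mid w_{>i}=z_{>i}].
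\]
Thus $\mu(u)=\prod_iq_i(u)$ and $\mu^+(z)=\prod_iq_i^+(z)$. For $z,z'$ in the support of $\mu^+$,
\begin{equation}\label{eq:flip}
q_i^+(z)+q_i^+(z')=1\qquad\text{if the last nonzero bit of $z+z'$ is in position $i$.}
\end{equation}

We say that color $i$ is {\em determined} at $u$ if $q_i(u)\ge3/4$, and that $u$ is {\em typical} if at most $\beta k$ colors are undetermined at $u$. An atypical $u$ has $\mu(u)\le(3/4)^{\beta k}\le e^{-\beta k/4}$. By the bound on the support,
\begin{equation}\label{eq:typical}
\Pr[u\text{ is atypical}]\le e^{-\beta k/8}.
\end{equation}
For a vertex $a$, define the set of {\em sensitive} colors, and a divergence for each $0\le s\le k$, by
\[
S(u,a)=\Big\{i:\ \big|q_i(u)-q_i^+(u+v_a)\big|\ge\tfrac18\Big\},\qquad
D_a(s)=\sum_{i>s}\E\log\frac{q_i(u)}{q_i^+(u+v_a)}.
\]
Finally, let
\[
p(a\mid z)=\frac{\mu(z+v_a)}{n\,\mu^+(z)}
\]
be the probability that the added vertex was $a$, given that the sum is $z$.

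\begin{claim}\label{cl:sensitive}
For every vertex $a$ and color $i$, we have $\Pr[i\in S(u,a)]\le32\,(D_a(i-1)-D_a(i))$. Moreover,
\begin{equation}\label{eq:D0}
D_a(0)=\E\log\big(n\,p(a\mid u+v_a)\big)\le\log n.
\end{equation}
In particular, $D_a(s)$ is nonnegative and nonincreasing in $s$, and $\E|S(u,a)|\le32\log n$.
\end{claim}

\begin{proof}
Condition on $u_{>i}$. The $i$th term of $D_a$ becomes the Kullback--Leibler divergence between two distributions on one bit. Their total variation distance is $|q_i(u)-q_i^+(u+v_a)|$. By Pinsker's inequality the divergence is nonnegative, and it is at least $2(1/8)^2=1/32$ when $i\in S(u,a)$. Averaging gives the first statement. Summing all $k$ terms gives $D_a(0)=\E\log(\mu(u)/\mu^+(u+v_a))$, which is \eqref{eq:D0}.
\end{proof}

\paragraph*{Free Vertices.}
A vertex $c$ is {\em $(\phi,s)$-free for $\mu$} if there is a nonnegative measure on pairs $(u,u')$ such that its total mass is at least $\phi$, both of its marginals are pointwise at most $\mu$, and $(u+u'+v_c)_{>s}=0$ on its support. The next claim is our substitute for the two-query argument.

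\begin{claim}\label{cl:probe}
Let $s<t\le k$, let $\phi\ge4e^{-\beta k/8}$, and let $R$ be a set of vertices. Let $F$ be a set of at least $4\beta kn$ edges with colors in $(s,t]$. Suppose that each of them is written as $\{a,b,c\}$, where $a,b\in R$ and $c$ is $(\phi,s)$-free for $\mu$. Then
\[
\sum_{a\in R}\big(D_a(s)-D_a(t)\big)\ \ge\ \frac{\phi\beta kn}{32}.
\]
\end{claim}

\begin{proof}
Fix a free vertex $c$, and let $F_c$ consist of the edges of $F$ in which it is the designated third vertex. By \eqref{eq:typical}, the measure witnessing that $c$ is free gives mass at least $\phi/2$ to pairs $(u,u')$ with both members typical. For such a pair, all but at most $2\beta k$ edges $\{a,b,c\}\in F_c$ have a color $i$ that is determined at both $u$ and $u'$.

For such an edge, the vector $(u+v_a)+(u'+v_b)=u+u'+v_c+e_i$ has its last nonzero bit in position $i$. By \eqref{eq:flip}, one of $q_i^+(u+v_a)$ and $q_i^+(u'+v_b)$ is at most $1/2$. Hence $i\in S(u,a)$ or $i\in S(u',b)$. Since both marginals are at most $\mu$, we obtain
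\[
\sum_{\{a,b,c\}\in F_c}\big(\Pr[i\in S(u,a)]+\Pr[i\in S(u,b)]\big)\ \ge\ \frac\phi2\,\big(|F_c|-2\beta k\big),
\]
where $i$ stands for the color of the edge. Now sum over $c$. The right side totals at least $\phi\beta kn$. Color classes are matchings, so each pair $(a,i)\in R\times(s,t]$ occurs at most once on the left. Claim~\ref{cl:sensitive} finishes the proof.
\end{proof}

It remains to control crowding. Let $\{a,b,c\}$ be an edge of color $i$; by linearity it is determined by $a$ and $c$. We call a point $u$ in the support of $\mu$ {\em $T$-clean for $(a,c)$} if
\[
i\text{ is determined at }u,\qquad i\notin S(u,a)\cup S(u,b),\qquad |S(u,a)|\le T,\qquad |S(u,b)|\le T.
\]

\begin{claim}\label{cl:crowd}
For every $z\in\F_2^k$ and every vertex $c$, there are at most $4T+2$ vertices $a$ such that $z+v_a$ is $T$-clean for $(a,c)$.
\end{claim}

\begin{proof}
Among these vertices, choose $a_1$ so that its edge $\{a_1,b_1,c\}$ has the smallest color $j$. Let $a_2$ be another one, whose edge $\{a_2,b_2,c\}$ has color $i>j$. Put $u_1=z+v_{a_1}$ and $u_2=z+v_{a_2}$. We show that $i\in S(u_1,a_1)\cup S(u_1,b_1)$. This leaves at most $2T+1$ possible colors, and each color accounts for at most two vertices.

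As $u_2$ is clean, we have $q_i(u_2)\ge3/4$, and therefore
\[
q_i^+(z)>5/8\qquad\text{and}\qquad q_i^+(u_2+v_{b_2})>5/8.
\]
Suppose that $i$ lies in neither $S(u_1,a_1)$ nor $S(u_1,b_1)$. Since $u_1+v_{a_1}=z$, we get $q_i(u_1)>1/2$, and then $q_i^+(u_1+v_{b_1})>3/8$. But
\[
u_1+v_{b_1}=z+v_c+e_j\qquad\text{and}\qquad u_2+v_{b_2}=z+v_c+e_i.
\]
By \eqref{eq:flip}, the values of $q_i^+$ at these two points add up to exactly $1$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It suffices to bound the number of vertices of a labeled hypergraph with $n$ vertices and at least $\delta nk$ edges. Fix the constants
\[
\gamma=\frac{\delta}{200},\qquad m=\Big\lceil\frac{48}{\gamma}\Big\rceil,\qquad \alpha=\frac{\gamma}{2(m+2)},\qquad \beta=\frac{\alpha^2}{200},\qquad C=\frac{10^5}{\alpha\beta^2},
\]
and suppose, towards a contradiction, that
\begin{equation}\label{eq:assume}
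n\le\frac{k^3}{C\log k\log\log k}.
\end{equation}
By Claim~\ref{cl:linear}, we may assume that the hypergraph is linear and has minimum degree at least $\gamma k$. Taking disjoint copies with the same labels, we may also assume that $n$ is at least half of the right side of \eqref{eq:assume}. In particular, $2k^2\le n\le k^3$.

Assign the colors independently and uniformly to blocks $B_0,\dots,B_{m+1}$. By the Chernoff bound, there is an outcome in which every vertex lies in at least $\alpha k$ edges with colors in each block, and every block has size at most $2k/(m+2)=4\alpha k/\gamma$. Renumber the colors, and the bits of the labels with them, so that $B_0,\dots,B_{m+1}$ are consecutive intervals. Let $s_t$ be the last element of $B_t$.

Set
\[
\ell=\Big\lfloor\frac{\beta k}{100\log k}\Big\rfloor,\qquad \phi_1=\frac{\alpha k\ell}{n},\qquad L=\log^6n,\qquad \Lambda=\log L+3.
\]
Then
\begin{equation}\label{eq:params}
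\phi_1\beta k\ge500\log\log k\qquad\text{and}\qquad\Lambda\le7\log\log k.
\end{equation}
Let $\mu$ be the distribution of the sum of the labels of $\ell$ independent uniform vertices, and let $\nu$ be defined in the same way with $2\ell+1$ vertices. Both are supported on at most $n^{2\ell+1}\le e^{\beta k/8}$ points, so Section~\ref{sec:prelim} applies to both. Its notation refers to $\mu$ until the last step of the proof.

\begin{claim}\label{cl:start}
Every vertex $c$ is $(\phi_1,s_0)$-free for $\mu$, and every vertex $a$ has $D_a(0)\le\log(2n/\ell)$.
\end{claim}

\begin{proof}
Consider the edges $\{a,b,c\}$ through $c$ with colors in $B_0$. By linearity the pairs $\{a,b\}$ are disjoint, so their union $A$ satisfies $2\alpha k\le|A|\le2k$. Given an $\ell$-tuple of vertices with an entry in $A$, replace the first such entry by the other member of its pair. This is an involution on the set of such tuples, and it changes the sum of the labels by $v_c+e_j$ for some $j\le s_0$. Since $\ell|A|/n\le1$, a random tuple has an entry in $A$ with probability $1-(1-|A|/n)^\ell\ge\ell|A|/(2n)\ge\phi_1$. The sums before and after the replacement give the required measure.

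For the second statement, let $z$ be the sum of the labels of $\ell+1$ independent uniform vertices, and let $N_a$ count how many of them equal $a$. By symmetry, $p(a\mid z)=\E[N_a\mid z]/(\ell+1)$. Hence
\[
\E\,p(a\mid u+v_a)=n\sum_z\mu^+(z)\,p(a\mid z)^2\le\frac{n\,\E N_a^2}{(\ell+1)^2}\le\frac1{\ell+1}+\frac1n\le\frac2\ell.
\]
Now apply Jensen's inequality to \eqref{eq:D0}.
\end{proof}

\paragraph*{The First Run.}
For $0\le t\le m$, let
\[
R_t=\{a:\ D_a(s_t)>\log(2n/\ell)-\Lambda\}.
\]
By Claim~\ref{cl:sensitive}, $R_0\supseteq R_1\supseteq\dots\supseteq R_m$.

\begin{claim}\label{cl:first}
For some $t<m$, at least $\alpha kn/6$ edges with colors in $B_{t+1}$ have two or more vertices outside $R_t$.
\end{claim}

\begin{proof}
Choose $t<m$ with $|R_t\setminus R_{t+1}|\le n/m$. Let $F$ be the set of edges with colors in $B_{t+1}$ that have two or more vertices in $R_{t+1}$. If $|F|\ge4\beta kn$, then Claims~\ref{cl:probe} and~\ref{cl:start}, together with \eqref{eq:params}, give
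\[
n\Lambda\ \ge\sum_{a\in R_{t+1}}\big(D_a(s_0)-D_a(s_{t+1})\big)\ \ge\ \frac{\phi_1\beta kn}{32}\ \ge\ 15\,n\log\log k.
\]
This contradicts the bound on $\Lambda$ in \eqref{eq:params}. So $|F|<4\beta kn\le\alpha kn/12$.

At least $\alpha kn/3$ edges have colors in $B_{t+1}$. Of these, at most $|B_{t+1}|\,n/m\le\alpha kn/12$ meet $R_t\setminus R_{t+1}$. An edge that avoids this set and is not in $F$ has at most one vertex in $R_t$.
\end{proof}

Fix this $t$ and the set $R=R_t$. Let $G$ be the set of edges given by Claim~\ref{cl:first}. Write each of them as $\{a,b,c\}$ with $a,b\notin R$, and call $c$ its {\em pivot}.

We now set the first $s_t$ bits of every label to zero, and delete the edges of the first $s_t$ colors. The result is again a linear labeled hypergraph. From here on, $\mu$ and $\nu$ are formed from the new labels. The functions $q_i$ and $q_i^+$ are unchanged for $i>s_t$, and they equal $1$ for $i\le s_t$. So the new $D_a(0)$ is the old $D_a(s_t)$, and
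\begin{equation}\label{eq:high}
D_a(0)\le\log(2n/\ell)-\Lambda\qquad\text{for all }a\notin R.
\end{equation}

\paragraph*{Freeing Vertices More Often.}
Say that $u$ {\em hides} $a$ if $p(a\mid u+v_a)\le1/(\ell L)$, and let $\eta_a=\Pr[u\text{ hides }a]$.

\begin{claim}\label{cl:hide}
If $a\notin R$, then $\eta_a\ge1/\log n$.
\end{claim}

\begin{proof}
Let $Y=-\log p(a\mid u+v_a)$. By \eqref{eq:D0} and \eqref{eq:high},
\[
\E Y=\log n-D_a(0)\ge\log(\ell/2)+\Lambda\ge\log(\ell L)+2.
\]
For any $r>0$,
\[
\Pr[p(a\mid u+v_a)\le r]=\sum_{z:\ p(a\mid z)\le r}n\,\mu^+(z)\,p(a\mid z)\le nr.
\]
Thus $\Pr[Y\ge\log n+w]\le e^{-w}$ for all $w\ge0$, and so $\E\max(Y-\log n,0)\le1$. We have $Y<\log(\ell L)$ unless $u$ hides $a$, and $Y\le\log n+\max(Y-\log n,0)$ always. Therefore $\E Y\le\log(\ell L)+\eta_a\log n+1$, and the claim follows.
\end{proof}

Put $T=512\log^2n$. We call $u$ {\em good for $(a,c)$} if it hides $a$ and is $T$-clean for $(a,c)$.

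\begin{claim}\label{cl:good}
There is a set $G'\subseteq G$ of at least $\alpha kn/8$ edges such that, for every $\{a,b,c\}\in G'$ with pivot $c$,
\[
\Pr[u\text{ is good for }(a,c)]\ge\frac1{4\log n}\qquad\text{and}\qquad\Pr[u\text{ is good for }(b,c)]\ge\frac1{4\log n}.
\]
\end{claim}

\begin{proof}
For every vertex $a$, remove from $G$ the edge of color $i$ at $a$ in either of the following cases:
\begin{itemize}
\item[(i)] $\Pr[i\in S(u,a)]>1/(16\log n)$;
\item[(ii)] $a\notin R$ and $\Pr[u\text{ hides }a\text{ and }i\text{ is undetermined at }u]>\eta_a/2$.
\end{itemize}
By Claim~\ref{cl:sensitive}, case (i) occurs for at most $512\log^2n\le\beta k$ colors. By \eqref{eq:typical} and Claim~\ref{cl:hide}, the probabilities in (ii), summed over $i$, total at most $\beta k\eta_a+ke^{-\beta k/8}\le2\beta k\eta_a$. So case (ii) occurs for at most $4\beta k$ colors. Hence at least $\alpha kn/6-5\beta kn\ge\alpha kn/8$ edges remain.

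By Claim~\ref{cl:sensitive} and Markov's inequality, $\Pr[|S(u,a)|>T]\le1/(16\log n)$ for every vertex $a$. So for a remaining edge $\{a,b,c\}$ with pivot $c$, the point $u$ is good for $(a,c)$ with probability at least
\[
\frac{\eta_a}{2}-\frac{4}{16\log n}\ge\frac1{4\log n}.
\]
The same holds for $(b,c)$.
\end{proof}

\begin{claim}\label{cl:free}
At least $\alpha n/16$ vertices are $(\phi_2,s_{t+1})$-free for $\nu$, where $\phi_2=10^{-6}\phi_1\log^2n$.
\end{claim}

\begin{proof}
Let $G'_c$ be the set of edges of $G'$ with pivot $c$. Since $|G'_c|\le k$ and $\sum_c|G'_c|\ge\alpha kn/8$, at least $\alpha n/16$ vertices $c$ have $|G'_c|\ge\alpha k/16$. Fix such a vertex, and fix an ordering $(a,b)$ of the other two vertices of each edge of $G'_c$. Let
\[
\kappa=\frac{\ell L}{(4T+2)\,n}.
\]
For every edge $\{a,b,c\}\in G'_c$, every $u$ good for $(a,c)$, and every $u'$ good for $(b,c)$, place mass $\kappa\,\mu(u)\mu(u')$ on the pair
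\[
\big((u+v_a)+u',\ \ u+(u'+v_b)\big).
\]
The two members add up to $v_c+e_i$, where $i\le s_{t+1}$ is the color of the edge, as required.

To bound the first marginal, fix $z=u+v_a$ and $u'$. By linearity, different edges of $G'_c$ have different vertices $a$. By Claim~\ref{cl:crowd}, at most $4T+2$ of them contribute. For each of these, $z+v_a$ hides $a$, so $\mu(z+v_a)=n\mu^+(z)p(a\mid z)\le n\mu^+(z)/(\ell L)$. The mass arising from $(z,u')$ is therefore at most $\mu^+(z)\mu(u')$. As $\nu$ is the convolution of $\mu^+$ and $\mu$, the first marginal is at most $\nu$. Fixing $u$ and $u'+v_b$ instead gives the same bound for the second marginal.

Finally, by Claim~\ref{cl:good}, the total mass is at least
\[
\kappa\cdot\frac{\alpha k}{16}\cdot\frac1{16\log^2n}=\frac{\phi_1L}{256\,(4T+2)\log^2n}\ge\phi_2.\qedhere
\]
\end{proof}

\paragraph*{The Second Run.}
Let $F$ be the set of edges with colors in $B_{m+1}$ that contain one of the vertices given by Claim~\ref{cl:free}. These colors all exceed $s_{t+1}$, and
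\[
|F|\ge\frac13\cdot\frac{\alpha n}{16}\cdot\alpha k\ge4\beta kn.
\]
Apply Claim~\ref{cl:probe} to the distribution $\nu$, the color range $(s_{t+1},k]$, and the set of all vertices. By Claim~\ref{cl:sensitive} for $\nu$, each vertex contributes at most $\log n$ to the sum. Using \eqref{eq:params}, we get
\[
\log n\ \ge\ \frac{\phi_2\beta k}{32}\ \ge\ 15\cdot10^{-6}\,\log^2n\,\log\log k.
\]
This is false for large $k$. So \eqref{eq:assume} cannot hold, and Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:general}}

Pass to the normal form of Fact~\ref{fact:normal}, and rename its parameters $n$, $\delta$ and $\eps$. Let $x$ be a uniform message and $y$ its encoding. A triple that occurs in several matchings counts as several edges, one of each color. We may assume that $n\le k^3$. We may also assume that $n\ge k$. Otherwise, repeating the codeword gives a code of length between $k$ and $2k$, which the bound proved below excludes.

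\begin{claim}\label{cl:pivot}
One can choose a pivot in each edge so that, for any two distinct vertices $c$ and $a$, at most $\lambda=12/\eps^2$ edges with pivot $c$ contain $a$.
\end{claim}

\begin{proof}
The {\em link} of a vertex $w$ is the multigraph obtained by removing $w$ from the edges through it. Its edges have distinct colors. Suppose that a nonempty set $U$ spans $h$ edges of the link. The $|U|+1$ bits of $y$ indexed by $U\cup\{w\}$ then predict $h$ different message bits, each with correlation at least $\eps$. So they have mutual information at least $\eps^2/2$ with each of these message bits. The message bits are independent, so $h\eps^2/2\le(|U|+1)\log2$, and $h\le3|U|/\eps^2$.

We can therefore dismantle the link by repeatedly removing a vertex $a$ of current degree at most $6/\eps^2$. When we do, we charge the edges removed with $a$ to the pair $\{w,a\}$. After doing this for every $w$, each pair has been charged at most $\lambda$ times.

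For each of its three vertices, an edge is charged to one of its pairs containing that vertex. So it is charged to at least two different pairs. Take a vertex common to two such pairs as its pivot. An edge with pivot $c$ that contains $a$ has then been charged to $\{c,a\}$.
\end{proof}

The rest follows \cite{AGKM23}. Let $f_{c,i}=x_iy_ay_b$ if $c$ is the pivot of an edge $\{a,b,c\}$ of color $i$, and let $f_{c,i}=0$ otherwise. Then $\E\sum_{c,i}y_cf_{c,i}\ge\eps\delta nk$, and the Cauchy--Schwarz inequality gives
\[
\E\sum_c\Big(\sum_if_{c,i}\Big)^2\ge\eps^2\delta^2nk^2.
\]
The diagonal terms total at most $nk$. By averaging over a random partition, there is a partition $[k]=P\cup Q$ such that
\begin{equation}\label{eq:cherries}
\E\sum_c\sum_{i\in P,\ j\in Q}f_{c,i}f_{c,j}\ \ge\ \theta nk^2,\qquad\text{where }\theta=\eps^2\delta^2/8.
\end{equation}

Let $\ell=\lceil\sqrt{n/k}\,\rceil$, so that $1\le k\ell^2/n\le4$. A {\em state} is a pair $(X,X')\in[n]^\ell\times[n]^\ell$, and there are $N=n^{2\ell}$ states. A {\em move} is specified by:
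\begin{itemize}
\item edges $\{a,b,c\}$ and $\{a',b',c\}$ with the same pivot $c$, of colors $i\in P$ and $j\in Q$, together with orderings $(a,b)$ and $(a',b')$;
\item positions $r,r'\in[\ell]$ and a source state with $X_r=a$ and $X'_{r'}=a'$.
\end{itemize}
Its target is obtained by replacing these two entries by $b$ and $b'$. We call $i$ the color of the move. The reverse of a move is a move with the same $i$ and $j$. Each pair of edges as above yields $4\ell^2N/n^2$ moves, so the number of moves is at most $M=4\ell^2Nk^2/n$. Note that $M\ge4kN$.

Define $\psi(X,X')=\prod_{r}y_{X_r}y_{X'_r}$, and give each move the value
\[
x_ix_j\,\psi(\text{source})\,\psi(\text{target})=f_{c,i}f_{c,j}.
\]
By \eqref{eq:cherries}, the expected total value of all moves is at least $\theta M$.

Pick a move uniformly at random, and condition on its edges, orderings and positions. The other $2\ell-2$ entries of its source are then independent and uniform. We count the moves of the same color $i$ out of this source. By Claim~\ref{cl:pivot}, at most $\lambda$ of them use the same pair of positions. Any other pair of positions contributes at most $2k/n$ in expectation. Indeed, fixing either of the two entries leaves at most $2k$ ways to choose the two ordered edges, and each choice prescribes the other entry. So the expected count is at most $\lambda+8$.

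Let $\Delta=4(\lambda+8)/\theta$. Discard a move if its source or its target has more than $\Delta$ outgoing moves of its color. By Markov's inequality and reversal, at most $\theta M/2$ moves are discarded. So the remaining moves have expected total value at least $\theta M/2$.

For $i\in P$, let $A_i$ be the $N\times N$ matrix whose entry at a pair of states is the sum of $x_j$ over the remaining moves of color $i$ from the first state to the second. It is symmetric, it depends only on $(x_j)_{j\in Q}$, and its absolute row sums are at most $\Delta$. Hence $\|A_i\|\le\Delta$.

The matrix Khintchine inequality \cite[Theorem 4.1.1]{Tro15} states that $\E\|\sum_ix_iA_i\|\le(2\|\sum_iA_i^2\|\log(2N))^{1/2}$ for fixed symmetric $N\times N$ matrices $A_i$ and independent uniform signs $x_i$. Applying it conditionally on $(x_j)_{j\in Q}$, we get
\[
2\theta kN\ \le\ \frac{\theta M}{2}\ \le\ \E\Big[\psi^{\top}\Big(\sum_{i\in P}x_iA_i\Big)\psi\Big]\ \le\ N\Delta\sqrt{2k\log(2N)}.
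\]
Thus $k=O(\ell\log n)=O(\sqrt{n/k}\,\log k)$, which gives $n\ge\Omega(k^3/\log^2k)$. \qed

\begin{thebibliography}{HKMMS24}

\bibitem[AGKM23]{AGKM23}
O.~Alrabiah, V.~Guruswami, P.~K. Kothari, and P.~Manohar.
A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation.
In {\em STOC}, 2023. arXiv:2308.15403.

\bibitem[BCG20]{BCG20}
A.~Bhattacharyya, L.~S. Chandran, and S.~Ghoshal.
Combinatorial lower bounds for 3-query LDCs.
In {\em ITCS}, 2020. arXiv:1911.10698.

\bibitem[BHKL25]{BHKL25}
A.~Basu, J.-T. Hsieh, P.~K. Kothari, and A.~D. Lin.
Improved lower bounds for all odd-query locally decodable codes.
arXiv:2411.14361.

\bibitem[BKNPW26]{BKNPW26}
A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti, and R.~Wang.
The hypergraph Moore bound.
arXiv:2607.14068, 2026.

\bibitem[BPP26]{BPP26}
M.~Ball, V.~Podolskii, and M.~Prior.
Quasipolynomial-size private simultaneous messages, improved PIR and LDC.
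arXiv:2612.15483, 2026.

\bibitem[Efr12]{Efr12}
K.~Efremenko.
3-query locally decodable codes of subexponential length.
{\em SIAM Journal on Computing}, 41(6), 2012.

\bibitem[GKST06]{GKST06}
O.~Goldreich, H.~Karloff, L.~J. Schulman, and L.~Trevisan.
Lower bounds for linear locally decodable codes and private information retrieval.
{\em Computational Complexity}, 15(3), 2006.

\bibitem[HKMMS24]{HKMMS24}
J.-T. Hsieh, P.~K. Kothari, S.~Mohanty, D.~Munh\'a Correia, and B.~Sudakov.
Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs.
arXiv:2401.11590, 2024.

\bibitem[IS20]{IS20}
E.~Iceland and A.~Samorodnitsky.
On coset leader graphs of structured linear codes.
{\em Discrete \& Computational Geometry}, 63, 2020.

\bibitem[JM25]{JM25}
O.~Janzer and P.~Manohar.
A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite Kikuchi graphs.
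arXiv:2411.14276.

\bibitem[KdW04]{KdW04}
I.~Kerenidis and R.~de Wolf.
Exponential lower bound for 2-query locally decodable codes via a quantum argument.
{\em Journal of Computer and System Sciences}, 69(3), 2004.

\bibitem[KT00]{KT00}
J.~Katz and L.~Trevisan.
On the efficiency of local decoding procedures for error-correcting codes.
In {\em STOC}, 2000.

\bibitem[SH26]{SH26}
A.~Schmidhuber and M.~B. Hastings.
A spectral proof of the hypergraph Moore bound.
arXiv:2607.26028, 2026.

\bibitem[Tro15]{Tro15}
J.~A. Tropp.
An introduction to matrix concentration inequalities.
{\em Foundations and Trends in Machine Learning}, 8(1--2), 2015.

\bibitem[Woo07]{Woo07}
D.~P. Woodruff.
New lower bounds for general locally decodable codes.
ECCC report TR07-006, 2007.

\bibitem[Woo12]{Woo12}
D.~P. Woodruff.
A quadratic lower bound for three-query linear locally decodable codes over any field.
{\em Journal of Computer Science and Technology}, 27(4), 2012.

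\bibitem[Yek08]{Yek08}
S.~Yekhanin.
Towards 3-query locally decodable codes of subexponential length.
{\em Journal of the ACM}, 55(1), 2008.

\bibitem[Yek12]{Yek12}
S.~Yekhanin.
Locally decodable codes.
{\em Foundations and Trends in Theoretical Computer Science}, 6(3), 2012.

\end{thebibliography}

\end{document}
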